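\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Solutions to the union and Fatou--Zygmund problems\\ for Sidon sets in discrete groups}
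\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Drury proved that Sidon sets in abelian groups have the Fatou--Zygmund property and are stable under finite unions.
We decide whether these two theorems extend to arbitrary discrete groups.
We show that the Fatou--Zygmund theorem holds for every symmetric Sidon set without elements of order at most two.
We show that it fails in general, by constructing a Sidon set of involutions in a locally finite group which is a set of nice recurrence.
We then show that the union theorem fails, and we characterize the countable groups $G$ for which it holds in $G\times\Z$.
A finitely generated group has this property if and only if it is virtually abelian.
Finally, we show that a finitely generated virtually nilpotent group satisfies the union theorem if and only if it is virtually abelian.
\end{abstract}

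\section{Introduction}
Let $G$ be a countable discrete group with identity $e$.
Its Fourier--Stieltjes algebra $B(G)$ consists of the functions $g\mapsto\langle\pi(g)\xi,\eta\rangle$, where $\pi$ is a unitary representation of $G$.
A set $\Lambda\subseteq G$ is a \textbf{Sidon set}\footnote{Picardello \cite{Pic} calls these weak Sidon sets, and reserves the name Sidon for the case in which $\pi$ can be taken weakly contained in the regular representation. The two notions agree in amenable groups. See Remark~\ref{rem:reduced}.} if every bounded function on $\Lambda$ is the restriction of an element of $B(G)$.
For $G=\Z$ this is the classical notion, and lacunary sequences such as $(3^j)_{j=1}^\infty$ are the standard examples (see \cite{GH}).

Two basic theorems about Sidon sets in abelian groups are due to Drury.
We say that $G$ has the \textbf{union property} if the union of any two Sidon subsets of $G$ is a Sidon set.
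In the language of Ramsey theory, this says that the non-Sidon sets are partition regular.
Drury \cite{Dru70} showed that every abelian group has the union property.
For the second theorem, call a function $f$ on a symmetric set $\Lambda=\Lambda^{-1}$ \textbf{Hermitian} if $f(t^{-1})=\overline{f(t)}$ for all $t\in\Lambda$.
The set $\Lambda$ has the \textbf{Fatou--Zygmund property} (cf.\ \cite{EHR}) if every bounded Hermitian function on $\Lambda$ is the restriction of a positive-definite function on $G$.
Drury \cite{Dru74} showed that in an abelian group, every symmetric Sidon set not containing $e$ has this property.

Sidon sets in nonabelian discrete groups have been studied since the work of Picardello \cite{Pic} and Bo\.zejko \cite{Boz} (see also \cite{Wan,FHT,HM}).
Drury's proofs rely on the dual group, and to our knowledge it has remained open whether either theorem holds in this setting.
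The closest result is due to Pisier \cite{Pis1}, who proved both theorems for completely Sidon sets.
That condition involves operator coefficients, and in an amenable group only finite sets satisfy it.
In the other direction, Pisier \cite{Pis2}, building on work of Bourgain and Lewko \cite{BL}, showed that the union theorem fails for general uniformly bounded orthonormal systems.

Our approach comes from the theory of recurrence.
A subset $R$ of a countably infinite group is a \textbf{set of nice recurrence} if
\begin{equation*}
\sup_{r\in R}\mu(A\cap T_r^{-1}A)\geq\mu(A)^2
\end{equation*}
for all probability-preserving actions $(X,\mathscr{B},\mu,(T_g)_{g\in G})$ and all $A\in\mathscr{B}$.
Farhangi and Rodr\'iguez Mart\'in \cite{FR}, and independently Chapman \cite{Cha}, recently proved that these sets are partition regular.
The argument of \cite{FR} has two steps.
A failure of nice recurrence is witnessed by a positive-definite function which is uniformly negative on $R$, and two such witnesses can be merged by a polynomial with nonnegative coefficients.

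We use the same polynomial to produce positive-definite functions which are uniformly close to $-1$ on a Sidon set.
This leads to Theorem~\ref{thm:FZ}: a symmetric Sidon set $\Lambda$ has the Fatou--Zygmund property if and only if $\{t\in\Lambda:t^2=e\}$ is not a set of nice recurrence.
In particular, Drury's second theorem holds in every group without involutions.
The obstruction does occur.
In Theorem~\ref{thm:recurrentSidon} we construct a Sidon set of involutions in a locally finite group which is a set of nice recurrence.

The union problem has a negative answer, as the short example in Proposition~\ref{prop:Clifford} shows.
We then determine how far Drury's first theorem extends.
Theorem~\ref{thm:union} states that $G\times\Z$ has the union property if and only if some random representation of fixed finite dimension separates the points of $G$ uniformly.
The positive direction again applies a polynomial with nonnegative coefficients to a positive-definite witness.
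The condition holds for some groups that are not virtually abelian, but for no such group that is finitely generated.
In Theorem~\ref{thm:nilpotent} we remove the factor $\Z$ for finitely generated virtually nilpotent groups.\\

\noindent\textbf{Organization:}
Section~\ref{sec:polynomials} fixes notation and contains the approximation result for positive-definite functions.
Section~\ref{sec:FZ} treats the Fatou--Zygmund property.
Section~\ref{sec:union} treats the union property for $G\times\Z$, and Section~\ref{sec:nilpotent} treats it for nilpotent groups.\\

\noindent\textbf{AI use acknowledgement:}
The proofs and the text of this paper were produced by an AI system.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positive-definite functions close to \texorpdfstring{$-1$}{-1}}\label{sec:polynomials}

All groups are countable and discrete unless stated otherwise.
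The norm $\|\varphi\|_B$ of $\varphi\in B(G)$ is the least value of $\|\xi\|\|\eta\|$ over all expressions $\varphi(g)=\langle\pi(g)\xi,\eta\rangle$.
For a finitely supported $a\colon G\to\C$, which we also write as $\sum_ga(g)g$, let $\|a\|_*$ be the supremum of $\|\sum_ga(g)\pi(g)\|$ over all unitary representations $\pi$, or equivalently over all irreducible ones.
We use the following standard facts \cite{Eym}.
\begin{enumerate}[label=(B\arabic*)]
\item $B(G)$ is a Banach algebra under pointwise multiplication, and $\|\varphi\|_\infty\leq\|\varphi\|_B$. The positive-definite functions form a closed convex cone which is stable under products and complex conjugation, and they satisfy $\|\varphi\|_B=\varphi(e)$.
\item\label{B2} A function $\varphi$ lies in $B(G)$ and has $\|\varphi\|_B\leq C$ if and only if $|\sum_ga(g)\varphi(g)|\leq C\|a\|_*$ for all $a$. Thus the closed balls of $B(G)$ are stable under averages and compact under pointwise convergence.
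\item\label{B3} Every Hermitian $\varphi\in B(G)$ is a difference $\varphi_+-\varphi_-$ of positive-definite functions with $\varphi_+(e)+\varphi_-(e)=\|\varphi\|_B$.
\item\label{B4} If $H$ is a subgroup, then restriction maps $B(G)$ to $B(H)$, and extension by zero maps $B(H)$ to $B(G)$. The function $1_H$ is positive definite.
\end{enumerate}

If $\Lambda$ is Sidon, the open mapping theorem gives $C\geq1$ such that each $f\in\ell^\infty(\Lambda)$ has an extension $\varphi$ with $\|\varphi\|_B\leq C\|f\|_\infty$.
We call $C$ a \textbf{Sidon constant} for $\Lambda$.
By \ref{B2},
\begin{equation}\label{eq:Sidon}
\sum_{t\in\Lambda}|a(t)|\leq C\|a\|_*\qquad\text{whenever $a$ is supported on }\Lambda.
\end{equation}
A set which some homomorphism maps injectively onto a Sidon set is itself Sidon.
By \ref{B4}, the union property passes to subgroups.

It is well known that approximate interpolation can be made exact.

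\begin{lemma}\label{lem:iteration}
Let $\Lambda\subseteq G$, let $V$ be a real linear subspace of $\ell^\infty(\Lambda)$, and let $\mathcal C\subseteq B(G)$ be a closed convex cone whose restrictions to $\Lambda$ lie in $V$.
Suppose that there is $K$ such that for each $f\in V$ some $\varphi\in\mathcal C$ satisfies
\begin{equation*}
\|\varphi\|_B\leq K\|f\|_\infty\qquad\text{and}\qquad\|f-\varphi|_\Lambda\|_\infty\leq\tfrac12\|f\|_\infty.
\end{equation*}
Then every $f\in V$ is the restriction of an element of $\mathcal C$.
\end{lemma}

\begin{proof}
Apply the hypothesis to $f$, then to the error, and so on.
The norms of the resulting functions decay geometrically, and their sum extends $f$.
\end{proof}

The next lemma is \cite[Lemma~3.2]{FR}. We include its short proof.

\begin{lemma}[Farhangi--Rodr\'iguez Mart\'in]\label{lem:or}
Given $0<\varepsilon\leq M$, there are $k\in\mathbb N$ and $\varepsilon'>0$ such that
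\begin{equation*}
x(2M+y)^k+y(2M+x)^k\leq-\varepsilon'
\end{equation*}
for all $x,y\in[-M,M]$ with $\min(x,y)\leq-\varepsilon$.
\end{lemma}

\begin{proof}
Say $x\leq-\varepsilon$.
For $y\leq0$ the expression is at most $-\varepsilon M^k$.
For $y>0$ it is at most $-\varepsilon(2M)^k+M(2M-\varepsilon)^k$, which is negative once $k$ is large.
\end{proof}

\begin{proposition}\label{prop:minusone}
Let $R\subseteq G$ be nonempty and let $\varphi_1,\dots,\varphi_n$ be positive definite.
Suppose that the set $\{(\varphi_1(t),\dots,\varphi_n(t)):t\in R\}\subseteq\C^n$ has positive distance from $[0,\infty)^n$.
Then for each $\delta>0$ there is a real positive-definite function $\omega$ with $|\omega+1|\leq\delta$ on $R$.
\end{proposition}

\begin{proof}
The closure of the given set is compact and misses $[0,\infty)^n$.
Every $z\in\C\setminus[0,\infty)$ has a power with negative real part.
By compactness, there are $\varepsilon>0$ and finitely many functions $\psi_1,\dots,\psi_m$, each of the form $\re(\varphi_i^k)$, such that
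\begin{equation*}
\min_j\psi_j(t)\leq-\varepsilon\qquad\text{for every }t\in R.
\end{equation*}
These functions are real, bounded and positive definite.
The polynomial in Lemma~\ref{lem:or} has nonnegative coefficients, so its value at $(\psi_1,\psi_2)$ is positive definite.
Replacing $\psi_1,\psi_2$ by this one function preserves the displayed inequality, possibly with a smaller $\varepsilon$.
After $m-1$ steps we have a real positive-definite $\psi$ with $\sup_R\psi<0$.

Put $\omega=(1+\psi/\psi(e))^N-1$.
This is a polynomial in $\psi$ with nonnegative coefficients, and it tends to $-1$ uniformly on $R$ as $N\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Fatou--Zygmund property and nice recurrence}\label{sec:FZ}

Let $R$ be a nonempty subset of a countably infinite group.
By \cite[Theorem~2.2]{FR}, $R$ is a set of nice recurrence if and only if $\sup_R\varphi\geq0$ for every real positive-definite $\varphi$.
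By \cite[Theorem~5.3]{FR}, $R$ is a \textbf{van der Corput (vdC) set} if and only if no positive-definite function equals a negative constant on $R$.
The reader may take these statements as definitions.
The empty set is not a set of nice recurrence.

\subsection{Equivalent forms of the Fatou--Zygmund property}

\begin{theorem}\label{thm:FZ}
Let $\Lambda$ be a nonempty symmetric Sidon set in a countably infinite group $G$.
The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item\label{FZa} $\Lambda$ has the Fatou--Zygmund property.
\item\label{FZb} $\Lambda$ is not a vdC set.
\item\label{FZc} $\Lambda$ is not a set of nice recurrence.
\item\label{FZd} $\Lambda_2=\{t\in\Lambda:t^2=e\}$ is not a set of nice recurrence.
\end{enumerate}
In particular, all four conditions hold if $t^2\neq e$ for every $t\in\Lambda$.
\end{theorem}

\begin{proof}
Interpolating the constant $-1$ gives \ref{FZa}$\implies$\ref{FZb}.
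The implications \ref{FZb}$\implies$\ref{FZc}$\implies$\ref{FZd} follow from the characterizations above.

Assume \ref{FZd}, and let $C$ be a Sidon constant for $\Lambda$.
If $\varphi\in B(G)$ extends a Hermitian $f\in\ell^\infty(\Lambda)$, then so does the Hermitian function $\frac12(\varphi(g)+\overline{\varphi(g^{-1})})$, whose norm is no larger.
By \ref{B3}, we can therefore write
\begin{equation}\label{eq:Jordan}
f=(\varphi_+-\varphi_-)|_\Lambda,\qquad\varphi_\pm\text{ positive definite},\qquad\varphi_+(e)+\varphi_-(e)\leq C\|f\|_\infty.
\end{equation}

Choose a Hermitian function which vanishes on $\Lambda_2$ and takes the values $i$ and $-i$ on each pair $\{t,t^{-1}\}\subseteq\Lambda\setminus\Lambda_2$.
Write it as $(\varphi_1-\varphi_2)|_\Lambda$ using \eqref{eq:Jordan}.
Then
\begin{equation*}
\max\bigl(|\im\varphi_1(t)|,|\im\varphi_2(t)|\bigr)\geq\tfrac12\qquad\text{for every }t\in\Lambda\setminus\Lambda_2.
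\end{equation*}
By \ref{FZd}, there is a real positive-definite $\varphi_3$ with $\varphi_3\leq-1$ on $\Lambda_2$.
Thus Proposition~\ref{prop:minusone} applies to $\varphi_1,\varphi_2,\varphi_3$ and gives a positive-definite $\omega$ with $|\omega+1|\leq1/(2C)$ on $\Lambda$.

Now let $f\in\ell^\infty(\Lambda)$ be any Hermitian function, and decompose it as in \eqref{eq:Jordan}.
The function $\varphi=\varphi_++\omega\varphi_-$ is positive definite, its norm is at most $(1+\omega(e))C\|f\|_\infty$, and on $\Lambda$ we have
\begin{equation*}
|\varphi-f|=|\omega+1|\,|\varphi_-|\leq\tfrac12\|f\|_\infty.
\end{equation*}
Lemma~\ref{lem:iteration}, applied to the space of bounded Hermitian functions and the cone of positive-definite functions, gives \ref{FZa}.
\end{proof}

\subsection{A Sidon set of nice recurrence}

We need two facts about the groups $\SL_2(r)$, where $r\geq4$ is a power of $2$.
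First, by the classical character table, every nontrivial irreducible character has degree at least $r-1$ and takes a value in $\{-1,0,1\}$ at each involution.
Second, we use the Ramanujan graphs of Morgenstern \cite[Theorem~5.13]{Mor}: if $q$ is a power of $2$ and $d$ is even, then $\SL_2(q^d)$ contains involutions $l_1,\dots,l_{q+1}$ such that $\|\sum_j\sigma(l_j)\|\leq2\sqrt q$ for every nontrivial irreducible unitary representation $\sigma$.

The following lemma says that such a bound survives the insertion of matrix coefficients of small size.
Its proof combines the familiar passage to $\sigma\otimes\overline\sigma$ with quasirandomness in the sense of Gowers \cite{Gow}.

\begin{lemma}\label{lem:expansion}
Let $L$ be a finite group and let $l_1,\dots,l_n\in L$.
Suppose that every nontrivial irreducible unitary representation $\sigma$ of $L$ has dimension at least $\Delta$ and satisfies $\|\sum_j\sigma(l_j)\|\leq\lambda n$.
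Then for every unitary representation $\sigma$ of $L$ without nonzero invariant vectors, and all contractions $U_1,\dots,U_n$ on $\C^D$,
\begin{equation*}
\Bigl\|\sum_{j=1}^n\sigma(l_j)\otimes U_j\Bigr\|\leq n\sqrt{\lambda+D/\Delta}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is irreducible, acting on $\mathcal H$.
Let $\xi=\sum_as_av_a\otimes w_a$ and $\eta=\sum_bs'_bv'_b\otimes w'_b$ be Schmidt decompositions of two unit vectors in $\mathcal H\otimes\C^D$.
Each sum has at most $D$ terms.
By the Cauchy--Schwarz inequality,
\begin{equation*}
|\langle(\sigma(l_j)\otimes U_j)\xi,\eta\rangle|^2\leq\Bigl(\sum_{a,b}s_as'_b|\langle\sigma(l_j)v_a,v'_b\rangle|^2\Bigr)\Bigl(\sum_{a,b}s_as'_b|\langle U_jw_a,w'_b\rangle|^2\Bigr).
\end{equation*}
The second factor is at most $1$, by Bessel's inequality and $2s_as'_b\leq s_a^2+(s'_b)^2$.
The first factor equals $\langle(\sigma\otimes\overline\sigma)(l_j)x,x'\rangle$ for the unit vectors $x=\sum_as_av_a\otimes\overline{v_a}$ and $x'=\sum_bs'_bv'_b\otimes\overline{v'_b}$.

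By Schur's lemma, the invariant vectors of $\sigma\otimes\overline\sigma$ form the line corresponding to the identity operator on $\mathcal H$.
The projection of $x$ onto this line has norm $\sum_as_a/\sqrt{\dim\mathcal H}\leq\sqrt{D/\Delta}$, and the same bound holds for $x'$.
Hence
\begin{equation*}
\sum_j|\langle(\sigma(l_j)\otimes U_j)\xi,\eta\rangle|^2\leq n(\lambda+D/\Delta).
\end{equation*}
The Cauchy--Schwarz inequality in $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:finitegroup}
Let $n=q+1$, where $q\geq4$ is a power of $2$.
There are a finite group $G_n$ and involutions $t_1,\dots,t_n\in G_n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For each $A\subseteq\{1,\dots,n\}$ there is a subgroup $H_A$ such that $t_j\in H_A$ if and only if $j\in A$.
\item For every unitary representation $\pi$ of $G_n$ we have $\sum_j\pi(t_j)\geq-5n^{3/4}$.
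\end{enumerate}
\end{lemma}

\begin{proof}
For $i=1,\dots,n$ in turn, choose $L_i=\SL_2(r_i)$, where $r_i$ is an even power of $q$ with
\begin{equation}\label{eq:growth}
r_i-1\geq n\prod_{k<i}|L_k|.
\end{equation}
Let $l_{i1},\dots,l_{in}$ be Morgenstern's involutions in $L_i$.
Set $G_n=\prod_{i=1}^n(L_i\times L_i)$, and let the $i$th coordinate of $t_j$ be
\begin{equation*}
(l_{ij},l_{ij})\quad\text{if }i\neq j,\qquad\qquad(l_{jj},e)\quad\text{if }i=j.
\end{equation*}
For (i), let $H_A$ consist of the elements whose $i$th coordinate lies in the diagonal of $L_i\times L_i$ for every $i\notin A$.

For (ii), we may assume that $\pi$ is irreducible.
Then $\pi=\pi_1\otimes\dots\otimes\pi_n$, where $\pi_i(g,h)=\alpha_i(g)\otimes\beta_i(h)$ acts on a space $\mathcal H_i$, and $\alpha_i,\beta_i$ are irreducible representations of $L_i$.
Let $P_i$ be the projection of $\mathcal H_i$ onto the vectors fixed by the diagonal.
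It has rank one if $\beta_i\cong\overline{\alpha_i}$, and it is zero otherwise.
In both cases,
\begin{equation}\label{eq:scalar}
P_i\pi_i(l_{ii},e)P_i=c_iP_i,\qquad\text{where}\quad c_i=\frac{\tr\alpha_i(l_{ii})}{\dim\alpha_i}\in\Bigl[-\frac1n,1\Bigr].
\end{equation}
Regard the $P_i$ as commuting projections on the whole tensor product, and define
\begin{equation*}
E_0=P_1\cdots P_n,\qquad E_a=(1-P_a)P_{a+1}\cdots P_n\quad(1\leq a\leq n).
\end{equation*}
These projections are mutually orthogonal and sum to $1$.
We estimate the blocks of the self-adjoint operator $S=\sum_j\pi(t_j)$.

The operator $\pi(t_j)$ commutes with $P_a$ for $a\neq j$.
If $a>b$, then $E_a\leq1-P_a$ and $E_b\leq P_a$, so $E_a\pi(t_j)E_b=0$ unless $a=j$.
Therefore
\begin{equation*}
S=\sum_{a=0}^nE_aSE_a+Y+Y^*,\qquad\text{where}\quad Y=\sum_{j=1}^nE_j\pi(t_j)(E_0+\dots+E_{j-1}).
\end{equation*}
The summands of $Y$ are contractions with orthogonal ranges, so $\|Y\|\leq\sqrt n$.
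By \eqref{eq:scalar}, we also have $E_0SE_0=(\sum_jc_j)E_0\geq-E_0$.

Now suppose that $a\geq1$ and $E_a\neq0$.
The spaces $P_i\mathcal H_i$ with $i>a$ are then lines, so the range of $E_a$ can be identified with $(1-P_a)\mathcal H_a\otimes\C^D$, where $D=\prod_{i<a}\dim\mathcal H_i\leq\prod_{i<a}|L_i|$.
Let $\sigma$ be the representation of the diagonal copy of $L_a$ on $(1-P_a)\mathcal H_a$.
It has no nonzero invariant vectors.
For $j\neq a$ we have $E_a\pi(t_j)E_a=\sigma(l_{aj})\otimes U_j$, where $U_j$ is unitary if $j<a$, and is $c_j$ times a unitary if $j>a$.
Apply Lemma~\ref{lem:expansion} with $U_a=0$, $\lambda=2/\sqrt n$ and $\Delta=r_a-1$, and bound the term $j=a$ by $1$.
In view of \eqref{eq:growth}, we get
\begin{equation*}
\|E_aSE_a\|\leq1+n\sqrt{2/\sqrt n+1/n}\leq1+\sqrt3\,n^{3/4}.
\end{equation*}
Altogether, $S\geq-(1+\sqrt3\,n^{3/4}+2\sqrt n)\geq-5n^{3/4}$.
\end{proof}

\begin{theorem}\label{thm:recurrentSidon}
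There are a countable locally finite group $G$ and a Sidon set $\Lambda\subseteq G\setminus\{e\}$, consisting of involutions, which is a set of nice recurrence.
In particular, $\Lambda$ is a symmetric Sidon set without the Fatou--Zygmund property.
\end{theorem}

\begin{proof}
Let $G$ be the direct sum of the groups $G_n$ of Lemma~\ref{lem:finitegroup}, and let $\Lambda$ be the union of their sets $\{t_1,\dots,t_n\}$.
By (i), every subset of $\Lambda$ has the form $\Lambda\cap H$ for a subgroup $H$.
Using binary expansions, we see that every $f\colon\Lambda\to[0,1]$ is the restriction of a function $\sum_{k\geq1}2^{-k}1_{H_k}\in B(G)$.
Hence $\Lambda$ is Sidon.

If $\varphi$ is real and positive definite, then by (ii) its average over $\Lambda\cap G_n$ is at least $-5n^{-1/4}\varphi(e)$.
Letting $n\to\infty$ gives $\sup_\Lambda\varphi\geq0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
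\section{Unions of Sidon sets}\label{sec:union}

\subsection{A first counterexample}

The norm computation below is the classical one for anticommuting unitaries.
We are not aware of an earlier application of it to the union problem.

\begin{proposition}\label{prop:Clifford}
There are a countable locally finite group, nilpotent of class two, and a Sidon set $\Lambda$ in it such that $\Lambda\cup\Lambda^{-1}$ is not Sidon.
\end{proposition}

\begin{proof}
Consider the Clifford algebra with generators $x_1,x_2,\dots$ and relations $x_j^2=-1$ and $x_ix_j=-x_jx_i$ for $i\neq j$.
Let $G$ be the multiplicative group generated by the $x_j$, and write $z$ for its central element $-1$.
Then $x_j^{-1}=zx_j$.
The images of the $x_j$ form a basis of the elementary abelian group $G/\langle z\rangle$, so characters take arbitrary signs on $\Lambda=\{x_j:j\in\mathbb N\}$.
Thus $\Lambda$ and $\Lambda^{-1}$ are Sidon.

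Let $a=\sum_{j\leq n}(x_j-zx_j)\in\C[G]$, and let $\pi$ be irreducible.
If $\pi(z)=1$, then $\pi(a)=0$.
If $\pi(z)=-1$, then $\pi(a)=2\sum_j\pi(x_j)$ is skew-adjoint and has square $-4n$.
Hence $\|a\|_*\leq2\sqrt n$, while $\sum_t|a(t)|=2n$.
So \eqref{eq:Sidon} fails for $\Lambda\cup\Lambda^{-1}$.
\end{proof}

\subsection{Uniformly separated groups}

In the preceding example, no finite-dimensional representation distinguishes $z$ from $e$.
The following condition rules this out in a quantitative way.
We give $\Hom(G,U(d))$ the topology of pointwise convergence, which is compact and metrizable.

\begin{definition}\label{def:separated}
A group $G$ is \emph{uniformly separated} if there are $d\in\mathbb N$, $\varepsilon>0$ and a Borel probability measure $m$ on $\Hom(G,U(d))$ such that
\begin{equation*}
\int\|\sigma(g)-1\|\dd m(\sigma)\geq\varepsilon\qquad\text{for every }g\neq e.
\end{equation*}
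\end{definition}

For abelian groups, the next lemma is Drury's, and the functions $\Psi_x$ in the proof come from his convolution device \cite{Dru70}.
We replace his integration over the dual group by a polynomial in a positive-definite function.

\begin{lemma}\label{lem:Drury}
Let $G$ be uniformly separated, let $\Lambda\subseteq G$ be Sidon, and let $0<\delta<1$.
Then there is $\psi\in B(G)$ with $\|\psi-1_\Lambda\|_\infty\leq\delta$.
\end{lemma}

\begin{proof}
Let $C$ be a Sidon constant for $\Lambda$, and let $d,\varepsilon,m$ be as in Definition~\ref{def:separated}.
Every $u\in U(d)$ satisfies $\re\tr u\leq d-\frac12\|u-1\|^2$.
Hence the positive-definite function $\tau(g)=d^{-1}\int\re\tr\sigma(g)\dd m(\sigma)$ takes values in $[-1,1-\varepsilon^2/(2d)]$ on $G\setminus\{e\}$.
For large $k$, the function $\omega=((1+\tau)/2)^k$ therefore satisfies
\begin{equation}\label{eq:peak}
\omega(e)=1,\qquad0\leq\omega(g)\leq\frac{\delta}{2C^2}\quad(g\neq e).
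\end{equation}
Let $\rho$ be the tensor product of $k$ independent copies of the random representation $1^{\oplus2d}\oplus\sigma\oplus\overline\sigma$.
It has dimension $D=(4d)^k$, and $\omega=D^{-1}\E\tr\rho$.
In terms of matrix entries,
\begin{equation}\label{eq:kernel}
\omega(t^{-1}g)=\frac1D\,\E\sum_{u,v=1}^D\overline{\rho(t)_{uv}}\,\rho(g)_{uv}.
\end{equation}

Fix a finite set $F\subseteq\Lambda$.
For each $w\in\{-1,1\}^F$, choose $\varphi_w\in B(G)$ with $\varphi_w|_F=w$ and $\|\varphi_w\|_B\leq C$.
Expand $\varphi_w(g)=\sum_{A\subseteq F}c_A(g)\prod_{t\in A}w_t$.
By Parseval's identity and the choice of $\varphi_w$,
\begin{equation}\label{eq:Parseval}
\sum_A|c_A(g)|^2\leq C^2\quad(g\in G),\qquad\qquad c_{\{t\}}(g)=1_{\{t\}}(g)\quad(t,g\in F).
\end{equation}
Given $x\in[-1,1]^F$, let $z\in\{-1,1\}^F$ have independent coordinates with $\E z=x$, and let $w$ be uniform and independent of $z$.
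Then
\begin{equation*}
\Psi_x:=\E\,\varphi_w\varphi_{wz}=\sum_Ac_A^2\prod_{t\in A}x_t\qquad\text{satisfies}\qquad\|\Psi_x\|_B\leq C^2.
\end{equation*}
Put $s=\delta/(4C^2D)$.
For $x\in\C^F$ with $\|x\|_\infty\leq1$, define
\begin{equation*}
\Theta_x=s^{-1}(\Psi_{s\re x}-\Psi_0)+is^{-1}(\Psi_{s\im x}-\Psi_0).
\end{equation*}
Bounding the terms with $|A|\geq2$ by means of \eqref{eq:Parseval}, we obtain
\begin{equation}\label{eq:Theta}
\|\Theta_x\|_B\leq\frac{4C^2}{s},\qquad\qquad\Bigl\|\Theta_x-\sum_{t\in F}x_tc_{\{t\}}^2\Bigr\|_\infty\leq2sC^2.
\end{equation}

Now let $x(u,v)$ be the random vector $(\overline{\rho(t)_{uv}})_{t\in F}$, and set
\begin{equation*}
\psi_F(g)=\frac1D\,\E\sum_{u,v=1}^D\rho(g)_{uv}\,\Theta_{x(u,v)}(g).
\end{equation*}
Each matrix entry of $\rho$ has norm at most $1$ in $B(G)$, so $\|\psi_F\|_B\leq4C^2D/s$.
By \eqref{eq:kernel} and \eqref{eq:Theta}, the value $\psi_F(g)$ is within $2sC^2D=\delta/2$ of
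\begin{equation*}
\sum_{t\in F}c_{\{t\}}(g)^2\,\omega(t^{-1}g).
\end{equation*}
By \eqref{eq:peak} and \eqref{eq:Parseval}, this sum equals $1$ for $g\in F$ and has modulus at most $\delta/2$ for $g\notin F$.
Thus $\|\psi_F-1_F\|_\infty\leq\delta$.
The bound on $\|\psi_F\|_B$ does not depend on $F$, so we may take $\psi$ to be a pointwise cluster point of $\psi_F$ as $F$ increases to $\Lambda$.
\end{proof}

\subsection{Groups that are not uniformly separated}

We will use the following form of the minimax theorem.
Let $\mathcal F$ be a nonempty family of real continuous functions on a compact metric space, and let $c\in\R$.
If no Borel probability measure $m$ satisfies $\int f\dd m\geq c$ for all $f\in\mathcal F$, then some finite convex combination of members of $\mathcal F$ is everywhere less than $c$.
By compactness, its weights can be taken rational.

\begin{lemma}\label{lem:pairs}
Suppose that $G$ is not uniformly separated, and let $\varepsilon>0$.
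Then there are pairs $(g_1,g_1'),\dots,(g_n,g_n')$ in $G$, possibly repeated, with $g_j\neq g_j'$ for all $j$, such that
\begin{equation*}
\sum_{j=1}^n|\varphi(g_j)-\varphi(g_j')|\leq\varepsilon n\|\varphi\|_B\qquad\text{for every }\varphi\in B(G).
\end{equation*}
\end{lemma}

\begin{proof}
Fix $d>8/\varepsilon^2$.
By the minimax theorem, there is a finitely supported probability measure $\nu$ on $G\setminus\{e\}$ with $\sum_u\nu(u)\|\sigma(u)-1\|<\varepsilon^2/4$ for every $\sigma\in\Hom(G,U(d))$.
The same then holds in all dimensions less than $d$.
Since $\|\sigma(u)-1\|\leq2$, it follows that every finite-dimensional unitary representation $\sigma$ satisfies
\begin{equation}\label{eq:nu}
\sum_u\nu(u)\frac{\|\sigma(u)-1\|^2}{\dim\sigma}\leq\frac{\varepsilon^2}2.
\end{equation}

Let $\mu$ be a symmetric, fully supported probability measure on $G$ with $\mu(e)\geq1/2$.
In any unitary representation, $\mu$ acts as a positive contraction whose powers converge strongly to the projection onto the invariant vectors.
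We claim that whenever $\|\varphi\|_B\leq1$,
\begin{equation}\label{eq:mean}
\lim_{k\to\infty}\sum_{u,h}\nu(u)\mu^{*k}(h)\,|\varphi(hu)-\varphi(h)|^2\leq\frac{\varepsilon^2}2.
\end{equation}

Write $\varphi(g)=\langle\pi(g)\xi,\eta\rangle$ with $\|\xi\|,\|\eta\|\leq1$.
Fix $u$, put $\zeta=(\pi(u)-1)\xi$, and let $T_0$ be the rank-one operator $v\mapsto\langle v,\zeta\rangle\zeta$.
Then
\begin{equation*}
\sum_h\mu^{*k}(h)\,|\varphi(hu)-\varphi(h)|^2=\langle T_k\eta,\eta\rangle,\qquad\text{where}\quad T_k=\sum_h\mu^{*k}(h)\,\pi(h)T_0\pi(h)^*.
\end{equation*}
The operators $T_k$ converge in Hilbert--Schmidt norm to a positive compact operator $T$ which commutes with $\pi$.

For each class $\sigma$ of finite-dimensional irreducible representations, let $E_\sigma$ be the projection onto the $\sigma$-isotypic subspace of $\pi$.
The operator $T$ preserves these subspaces.
It vanishes on the orthogonal complement of their sum, because its nonzero eigenvalues have finite-dimensional invariant eigenspaces.
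The trace of $E_\sigma TE_\sigma$ is at most $\|E_\sigma\zeta\|^2\leq\|\sigma(u)-1\|^2$, and each of its nonzero eigenvalues has multiplicity at least $\dim\sigma$.
Consequently,
\begin{equation*}
\langle T\eta,\eta\rangle\leq\sum_\sigma\frac{\|\sigma(u)-1\|^2}{\dim\sigma}\,\|E_\sigma\eta\|^2.
\end{equation*}
Averaging over $u$ and using \eqref{eq:nu} proves \eqref{eq:mean}.

By \eqref{eq:mean} and bounded convergence, no probability measure $m$ on the unit ball of $B(G)$ satisfies $\int|\varphi(g)-\varphi(g')|^2\dd m(\varphi)\geq\varepsilon^2$ for all $g\neq g'$.
A second application of the minimax theorem gives pairs with $\frac1n\sum_j|\varphi(g_j)-\varphi(g_j')|^2<\varepsilon^2$ throughout the unit ball.
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:union}
For a countable group $G$, the following are equivalent:
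\begin{enumerate}[label=\alph*)]
\item\label{Ua} $G\times\Z$ has the union property.
\item\label{Ub} $G$ is uniformly separated.
\end{enumerate}
When $G$ is finitely generated, they are also equivalent to:
\begin{enumerate}[resume,label=\alph*)]
\item\label{Uc} $G$ is virtually abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
We first prove \ref{Ub}$\implies$\ref{Ua}.
Taking the direct sum of $\sigma$ with a Haar-random character of $\Z$ shows that $G\times\Z$ is uniformly separated.
Let $\Lambda_1,\Lambda_2\subseteq G\times\Z$ have Sidon constant $C$.
Lemma~\ref{lem:Drury} gives $\psi\in B(G\times\Z)$ with $\|\psi-1_{\Lambda_1}\|_\infty\leq1/(4C)$.
Given $f$ on $\Lambda_1\cup\Lambda_2$ with $\|f\|_\infty\leq1$, choose extensions $\varphi_i$ of $f|_{\Lambda_i}$ with $\|\varphi_i\|_B\leq C$.
Then $\psi\varphi_1+(1-\psi)\varphi_2$ is within $1/2$ of $f$ on $\Lambda_1\cup\Lambda_2$, and its norm is bounded independently of $f$.
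By Lemma~\ref{lem:iteration}, $\Lambda_1\cup\Lambda_2$ is Sidon.

Next suppose that \ref{Ub} fails.
Apply Lemma~\ref{lem:pairs} with $\varepsilon=1/k$ for each $k\in\mathbb N$.
Concatenate the resulting lists into one sequence $(g_j,g_j')_{j=1}^\infty$, in which the $k$th list occupies an interval $I_k$.
The sets
\begin{equation*}
\Lambda=\{(g_j,3^j):j\in\mathbb N\}\qquad\text{and}\qquad\Lambda'=\{(g_j',3^j):j\in\mathbb N\}
\end{equation*}
are disjoint.
They are Sidon, since each projects injectively onto a Sidon set in $\Z$.
Let $a_k=\sum_{j\in I_k}\bigl((g_j,3^j)-(g'_j,3^j)\bigr)\in\C[G\times\Z]$.
The factor $\Z$ acts by scalars in every irreducible representation of $G\times\Z$, so the choice of the pairs gives $\|a_k\|_*\leq|I_k|/k$.
Since $\sum_t|a_k(t)|=2|I_k|$, inequality \eqref{eq:Sidon} fails for $\Lambda\cup\Lambda'$.
Thus \ref{Ua} fails.

For \ref{Uc}$\implies$\ref{Ub}, let $A$ be a normal abelian subgroup of finite index $d$, and let $\sigma$ be induced from a Haar-random character of $A$.
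Then $\E\tr\sigma(g)=0$ for $g\neq e$, and hence $\E\|\sigma(g)-1\|\geq1$.

Finally, assume \ref{Ub} and that $G$ is finitely generated, and let $d,\varepsilon$ be as in Definition~\ref{def:separated}.
By a theorem of Thom \cite{Tho}, there is a nontrivial word $w$ in the free group of rank two such that $\|w(u,v)-1\|<\varepsilon$ for all $u,v\in U(d)$.
It follows that $G$ satisfies the law $w=e$.

Let $\sigma\in\Hom(G,U(d))$, and let $K$ be the closure of $\sigma(G)$.
This compact Lie group satisfies the same law.
Every nonabelian compact connected Lie group contains a free subgroup of rank two, so the identity component $K^0$ is a torus.
The subgroup $K_1\leq K$ which preserves each weight space $V$ of $K^0$ has index at most $d!$.
Since $K^0$ acts on $V$ by scalars, the image of $K_1$ in $U(V)$ lies in the product of the scalars and a finite subgroup of $SU(V)$.
By Jordan's theorem, that finite group has an abelian subgroup of index at most some $J=J(d)$.
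Hence $K$ has an abelian subgroup of index at most $d!J^d$.

Let $G_0$ be the intersection of all subgroups of $G$ of index at most $d!J^d$.
It has finite index because $G$ is finitely generated.
We have shown that every $\sigma\in\Hom(G,U(d))$ is trivial on $[G_0,G_0]$, so $G_0$ is abelian by \ref{Ub}.
\end{proof}

\begin{remark}
Finite generation is needed for \ref{Ub}$\implies$\ref{Uc}.
Let $p$ be an odd prime, and let $G$ be the free group of countably infinite rank in the variety of groups of exponent $p$ and nilpotency class at most two.
It is not virtually abelian.
Send its generators to independent uniform elements of the Heisenberg group modulo $p$.
For $g\neq e$, one coordinate of the image of $g$ is a nonzero linear or bilinear form in independent uniform elements of $\mathbb F_p$.
So this image is nontrivial with probability at least $(1-1/p)^2$.
Composing with the regular representation of the finite Heisenberg group shows that $G$ is uniformly separated.
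Thus $G$ has the union property.
\end{remark}

\begin{remark}\label{rem:reduced}
The coefficients of representations weakly contained in the regular one form a closed ideal $B_\lambda(G)$ of $B(G)$, and \ref{B3} holds within this ideal \cite{Eym}.
The proofs of \ref{FZd}$\implies$\ref{FZa} in Theorem~\ref{thm:FZ} and of \ref{Ub}$\implies$\ref{Ua} in Theorem~\ref{thm:union} therefore also apply to Sidon sets in Picardello's sense, with interpolating functions in $B_\lambda$.
The groups in Theorem~\ref{thm:recurrentSidon}, Proposition~\ref{prop:Clifford} and Theorem~\ref{thm:nilpotent} are amenable, so those results hold for both notions.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent groups}\label{sec:nilpotent}

In this section we show that the union property fails in the integer Heisenberg group
\begin{equation*}
\mathbb H=\langle x,y,z\mid xy=zyx,\ z\text{ central}\rangle.
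\end{equation*}
We write $\ee(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|_\T$ for the distance from $\theta$ to $\Z$.
A sequence of positive integers is \textbf{quasi-independent} if no nontrivial finite combination of its terms with coefficients in $\{-1,0,1\}$ is zero.
Such sequences are Sidon in $\Z$ (see \cite{GH}).

The first lemma replaces the Clifford relations.
Bounds of this kind for operators which commute or anticommute appear in the work of Hastings and O'Donnell \cite{HO}.

\begin{lemma}\label{lem:twisted}
Let $W_1,\dots,W_n$ be unitary operators with $W_iW_j=\Omega_{ij}W_jW_i$ for scalars $\Omega_{ij}$.
Then $\|\sum_jW_j\|\leq n(\|\Omega\|/n)^{1/4}$, where $\|\Omega\|$ is the operator norm of the matrix $(\Omega_{ij})$.
\end{lemma}

\begin{proof}
For a unit vector $\xi$, consider the matrices $A_{ij}=\langle W_j\xi,W_i\xi\rangle$ and $A'_{ij}=\langle W_i^*\xi,W_j^*\xi\rangle$.
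Both are positive semidefinite with unit diagonal, and $A'_{ij}=\Omega_{ij}A_{ij}$.
Thus $E_{ij}=A_{ij}\overline{A'_{ij}}$ defines a positive semidefinite matrix of trace $n$, and
\begin{equation*}
\sum_{i,j}|A_{ij}|^2=\sum_{i,j}E_{ij}\Omega_{ij}\leq n\|\Omega\|.
\end{equation*}
Therefore $\|\sum_jW_j\xi\|^2=\sum_{i,j}A_{ij}\leq n(n\|\Omega\|)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $0<\delta<1$.
There are $n,M\in\mathbb N$, a quasi-independent sequence $a_1,\dots,a_n$, and integers $b_1,\dots,b_n$ with the following property.
For every real $\theta$ with $\|M\theta\|_\T>\delta$, the matrix $\Omega_{ij}=\ee(\theta(a_ib_j-a_jb_i))$ satisfies $\|\Omega\|^4\leq7\delta n^4$.
\end{lemma}

\begin{proof}
We choose an integer $R$ large in terms of $\delta$, and then an integer $m$ large in terms of $R$.
Put
\begin{equation*}
M=R!,\qquad n=R^2m,\qquad L=4^n.
\end{equation*}
Let the $b_j$ take each value in $\{1,\dots,R^2\}$ exactly $m$ times.
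Let the $a_j$ be independent and uniform on $\{1,\dots,L\}$.
They are quasi-independent with probability at least $1-3^n/L$.

Partition $\T=\R/\Z$ into $R$ equal arcs.
Let $\mathcal N\subseteq\T$ be the set of multiples $\theta_0$ of $1/(4RL)$ such that $\|h\theta_0\|_\T>R/L$ for $1\leq h\leq R$.
For such $\theta_0$ and $h$, summing a geometric series gives $|\E\,\ee(h\theta_0a_j)|\leq1/(2R)$.
By the Erd\H os--Tur\'an inequality, $\theta_0a_j$ lies in any given arc with probability at most $p_R=O((\log R)/R)$.
Fix $R$ so that $(p_R/\delta)^\delta\leq1/16$ and $R^{-2}\leq\delta$.

Given $\theta_0\in\mathcal N$, sort the indices $j$ into $R^3$ cells, according to the value of $b_j$ and the arc containing $\theta_0a_j$.
Call a cell \emph{crowded} if it contains more than $\delta m$ indices.
For each value of $b_j$, at most $1/\delta$ cells are crowded.
By a union bound over sets of cells and sets of indices, the probability that at least $\delta n$ indices lie in crowded cells is at most
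\begin{equation*}
2^{R^3}2^n(p_R/\delta)^{\delta n}\leq2^{R^3}8^{-n}.
\end{equation*}
We have $|\mathcal N|\leq4R\cdot4^n$.
So for large $m$ we can fix a quasi-independent sequence $(a_j)$ such that, for every $\theta_0\in\mathcal N$, fewer than $\delta n$ indices lie in crowded cells.
We also take $m$ large enough that $2MR/L\leq\delta$.

Now suppose that $\|M\theta\|_\T>\delta$, and let $\theta_0$ be a multiple of $1/(4RL)$ within distance $1/(4RL)$ of $\theta$.
Then $\theta_0\in\mathcal N$, since otherwise $\|M\theta\|_\T\leq2MR/L$.
There are $mn$ ordered pairs $(j,l)$ with $b_j=b_l$.
Call such a pair \emph{close} if $\|\theta(a_j-a_l)\|_\T\leq1/(2R)$.
For a close pair, $\theta_0a_j$ and $\theta_0a_l$ lie in equal or adjacent arcs.
The number of close pairs is thus at most three times the sum of the squares of the cell sizes, and hence at most
\begin{equation*}
3(\delta m\cdot n+m\cdot\delta n)=6\delta mn.
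\end{equation*}
For every other pair with $b_j=b_l$, a geometric series gives $|\sum_k\ee(\theta(a_j-a_l)b_k)|\leq n/R$.

Observe that $\Omega_{ij}\overline{\Omega_{kj}}=\ee(\theta(a_i-a_k)b_j)\,\ee(\theta a_j(b_k-b_i))$.
Grouping the indices $j$ by the value of $b_j$ and using the Cauchy--Schwarz inequality, we obtain
\begin{align*}
\|\Omega\|^4\leq\sum_{i,k}\Bigl|\sum_j\Omega_{ij}\overline{\Omega_{kj}}\Bigr|^2
&\leq R^2\sum_{i,k}\sum_{b=1}^{R^2}\Bigl|\sum_{j:\,b_j=b}\ee(\theta a_j(b_k-b_i))\Bigr|^2\\
&=R^2\sum_{j,l:\,b_j=b_l}\Bigl|\sum_k\ee(\theta(a_j-a_l)b_k)\Bigr|^2\\
&\leq R^2mn\,(6\delta+R^{-2})\,n^2\leq7\delta n^4.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:nilpotent}
A finitely generated virtually nilpotent group has the union property if and only if it is virtually abelian.
\end{theorem}

\begin{proof}
Virtually abelian groups have the union property by Theorem~\ref{thm:union}.
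Any other finitely generated virtually nilpotent group has a nonabelian torsion-free nilpotent subgroup.
In that subgroup, take a noncentral element of the second center and an element not commuting with it.
Their commutator is central and has infinite order, so they generate a copy of $\mathbb H$.
It therefore suffices to treat $\mathbb H$.

Given $\delta$, take the data of Lemma~\ref{lem:random} and set
\begin{equation}\label{eq:block}
c=\sum_{j=1}^n\bigl(x^{a_j}y^{b_j}-x^{a_j}y^{b_j}z^M\bigr)\in\C[\mathbb H].
\end{equation}
Let $\pi$ be irreducible, with $\pi(z)=\ee(\theta)$.
The unitaries $W_j=\pi(x^{a_j}y^{b_j})$ satisfy $W_iW_j=\Omega_{ij}W_jW_i$, and $\pi(c)=(1-\ee(M\theta))\sum_jW_j$.
If $\|M\theta\|_\T\leq\delta$, then $|1-\ee(M\theta)|\leq7\delta$.
Otherwise Lemmas~\ref{lem:twisted} and~\ref{lem:random} apply.
Hence
\begin{equation}\label{eq:blockbound}
\|c\|_*\leq n\max\bigl(7\delta,\,2(7\delta)^{1/16}\bigr).
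\end{equation}

For each $k\geq2$, form \eqref{eq:block} with $\delta=1/k$, and let $c_k$ be its image under the injective endomorphism
\begin{equation*}
x\mapsto x^{N_k},\qquad y\mapsto y,\qquad z\mapsto z^{N_k}.
\end{equation*}
Here the integer $N_k\geq1$ is chosen to exceed the sum of all exponents of $x$ occurring in $c_2,\dots,c_{k-1}$.
The bound \eqref{eq:blockbound} still holds for $c_k$, and the exponents $N_ka_j$ from all stages together form a quasi-independent sequence.

Let $\Lambda$ and $\Lambda'$ consist of the elements occurring in some $c_k$ with coefficient $1$ and $-1$, respectively.
The homomorphism $x^ay^bz^l\mapsto a$ maps each of them injectively onto this sequence, so both are Sidon.
The elements $c_k$ show that \eqref{eq:Sidon} fails for $\Lambda\cup\Lambda'$.
\end{proof}

\begin{remark}
By Theorems~\ref{thm:union} and~\ref{thm:nilpotent}, the union property fails in every group containing $\mathbb H$ or $F_2\times\Z$.
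This includes $\SL_n(\Z)$ and the braid group on $n$ strands, for all $n\geq3$.
We have not classified all groups with the union property.
In particular, our results do not decide whether the free group $F_2$ has it.
\end{remark}

\end{document}
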